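\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\ns}{\operatorname{ns}}
\newcommand{\Rel}{\operatorname{Rel}}
\newcommand{\core}{\operatorname{core}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bS}{\mathbf{\Sigma}}
\newcommand{\s}{\sigma}
\newcommand{\sm}{\smallsetminus}

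\begin{document}
\title[Partial desingularization of Artin toric stacks]{A short proof of
partial desingularization for Artin toric stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Edidin and More proved that repeated Reichstein transforms along the locus
of maximal dimensional stabilizer turn an Artin toric stack into a toric
Deligne-Mumford stack. They also showed that these transforms are stacky
star subdivisions, and that in the projective case they agree with Kirwan's
partial desingularization. We give a short proof of the whole theorem. It
rests on one formula, which describes both the Reichstein transform and the
Cox space of the subdivided fan, and on one fact of linear algebra: the rays
of a cone which occur in a linear relation among its rays span a face. The
proof also shows that the cones subdivided along the way are exactly the
non-zero cones of the original fan which are not pyramids.
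\end{abstract}

\maketitle

\section{Introduction}
A geometric invariant theory quotient of a smooth projective variety can be
very singular when some semi-stable points are not stable. Provided that
stable points exist, Kirwan \cite{Kir} showed how to modify it so that only
finite quotient singularities remain. Each of her steps blows up the points
with the largest reductive stabilizers and then discards the strict transform
of their saturation (see also \cite{Rei}).

Edidin and More \cite{EM} named this operation the Reichstein transform and
defined it for any stack with a good moduli space. Their main theorem
\cite[Theorem 5.2]{EM} carries out Kirwan's program for all Artin toric stacks
in the sense of \cite{BCS}, projective or not, and identifies each step with
a stacky star subdivision. Their proof finds a monomial ideal defining the
saturation and studies its primary decomposition. It then compares two open
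sets, case by case, using the generators of that ideal. Edidin and Rydh
\cite{ER} later proved reduction of stabilizers for all stacks with stable
good moduli spaces. That proof uses saturated blowups and the \'etale local
structure theorem for stacks, and in the toric case one must still identify
the resulting fans.

The purpose of this paper is to prove the theorem of Edidin and More (Theorem
\ref{thm.main}) more simply. Let $X\subset\A^n$ be the Cox space of a fan, let
$L\subset X$ be the coordinate subspace attached to a cone, and let $\tilde L$
be its saturation. Write $t*z$ for the result of multiplying by $t$ those
coordinates of $z$ which define $L$. The blowup of $X$ along $L$ is
\[
\{(t,z)\mid t*z\in X,\ z\notin L\}/\CC^*.
\]
Our main observation is that the Reichstein transform is
\[
\{(t,z)\mid t*z\in X,\ z\notin \tilde L\}/\CC^*,
\]
and that the two conditions in this formula are the two conditions which
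define a star subdivision (Theorem \ref{thm.star}). No equations for
$\tilde L$ are needed.

The induction is controlled by Lemma \ref{lem.core}, which is proved by
writing down one linear form. That lemma finds the points of maximal
dimensional stabilizer, shows that the centers are disjoint, and gives
termination. In the projective case we exhibit $X$ as the semi-stable locus of
an ordinary projective space. Apart from the description of Kirwan's
procedure, which enters only in this comparison, we use nothing beyond
textbook facts on toric varieties and quotients.

The definitions, the induction on the non-simplicial index and the use of the
map $(t,z)\mapsto t*z$ all come from \cite{EM}. The presentation of a blowup
as a $\CC^*$-quotient is classical. It is used systematically, also for
computing strict transforms, by W{\l}odarczyk \cite{Wlo} and by Abramovich and
Quek \cite{AQ}. Lemma \ref{lem.core} is the deletion of coloops, familiar from
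matroid theory \cite{Oxl}, applied to the rays of a cone. The dictionary
between polytopes and semi-invariant monomials is standard
\cite[Chapter 12]{Dol}, \cite[Chapter 14]{CLS}.

\section{Good quotients and Reichstein transforms}

\subsection{Standing assumptions}
The ground field is $\CC$. Points are closed points, and closed subsets carry
their reduced structure. The rays of a fan are assumed to span the ambient
vector space, as in \cite{EM}.

\subsection{Reichstein transforms}
Let a reductive group $G$ act on a variety $X$. An invariant morphism
$q\colon X\to V$ is a \emph{good quotient} if it is affine and
$(q_*\mathcal O_X)^G=\mathcal O_V$. In that case $V$ is the good moduli space
of $[X/G]$ in the sense of \cite{Alp}.

\begin{definition}[\cite{EM}]
Let $C\subset X$ be closed and invariant. Its \emph{saturation} is
$\tilde C=q^{-1}(q(C))$. The \emph{Reichstein transform} $\cR(X,C)$ is
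obtained from $\Bl_CX$ by removing the strict transform of $\tilde C$, that
is, the closure of the inverse image of $\tilde C\sm C$.
\end{definition}

The map $\cR(X,C)\to X$ is an isomorphism over $X\sm\tilde C$. The same
definition applies to a closed substack of a stack with a good moduli space.
Blowups and closures commute with smooth base change, so
\[
\cR([X/G],[C/G])=[\cR(X,C)/G].
\]

\section{Toric stacks}

\subsection{Stacky fans and Cox spaces}
A \emph{stacky fan} $\bS=(N,\Sigma,\beta)$ consists of a finitely generated
abelian group $N$ of rank $d$, a rational fan $\Sigma$ in $N_\RR$ with rays
$\rho_1,\dots,\rho_n$, and a homomorphism $\beta\colon\ZZ^n\to N$. The image
$\bar v_i\in N_\RR$ of $v_i=\beta(e_i)$ is required to generate $\rho_i$. Put
$M=\Hom(N,\ZZ)$ and $\s(1)=\{i\mid\rho_i\subset\s\}$. We write $X(\Sigma)$ for
the toric variety and $O(\s)$ for its torus orbit indexed by $\s$.

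For $x\in\A^n$ let $I(x)=\{i\mid x_i=0\}$. The \emph{Cox space} of $\Sigma$ is
\[
X=\bigcup_{\mu\in\Sigma}U_\mu,\qquad
U_\mu=\{x\in\A^n\mid I(x)\subset\mu(1)\}.
\]
For $x\in X$ let $\s_x$ be the smallest cone $\mu\in\Sigma$ with
$I(x)\subset\mu(1)$. For $\s\in\Sigma$ let
$L_\s=\{x\in X\mid I(x)\supset\s(1)\}$.

Choose a resolution $0\to\ZZ^r\xrightarrow{Q}\ZZ^{d+r}\to N\to0$ and lifts
$b_i\in\ZZ^{d+r}$ of the $v_i$. Let $B$ be the matrix with columns $b_i$, and
let
\[
G=\ker\bigl([B\ Q]\colon(\CC^*)^n\times(\CC^*)^r\to(\CC^*)^{d+r}\bigr)
\]
act on $\A^n$ through the first factor. The \emph{toric stack} of $\bS$ is
$\cX(\bS)=[X/G]$. It does not depend on the choices \cite{BCS}.

A character $(c,0)\in\ZZ^n\times\ZZ^r$ is trivial on $G$ exactly when it
equals $(uB,uQ)$ for some $u\in\Hom(\ZZ^{d+r},\ZZ)$, and $uQ=0$ means that $u$
descends to $N$. Thus for a Laurent monomial $x^c$,
\begin{equation}\label{eq.inv}
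x^c\text{ is $G$-invariant}\iff
c=(\langle m,v_i\rangle)_i\text{ for some }m\in M.
\end{equation}

\subsection{Stabilizers and saturations}
Let $q\colon X\to X(\Sigma)$ be the toric morphism given by
$e_i\mapsto\bar v_i$. For $I\subset\{1,\dots,n\}$ define the space of
relations
\[
\Rel(I)=\Bigl\{a\in\RR^n\Bigm|\sum a_i\bar v_i=0,\ a_i=0\text{ for }
i\notin I\Bigr\}.
\]
The following facts are standard for the Cox construction.

\begin{lemma}\label{lem.cox}
(i) The stabilizer $G_x$ of $x\in X$ has dimension $\dim\Rel(I(x))$.

(ii) The map $q$ is a good quotient, and
$\tilde L_\s=\{x\in X\mid\s_x\supset\s\}$.
\end{lemma}
\begin{proof}
(i) Since $Q$ is injective, the first projection identifies the Lie algebra of
$G$ with $\{a\in\CC^n\mid\sum a_i\bar v_i=0\}$. The Lie algebra of $G_x$ is
cut out by the equations $a_i=0$ for $i\notin I(x)$.

(ii) A toric morphism sends the orbit of a cone into the orbit of the smallest
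cone containing its image \cite[Lemma 3.3.21]{CLS}. As $q$ is surjective on
tori, it maps $(\CC^*)^nx$ onto $O(\s_x)$. Hence the inverse image of
$\Spec\CC[\mu^\vee\cap M]$ is the affine variety $U_\mu$. By \eqref{eq.inv}
its ring of invariants is $\CC[\mu^\vee\cap M]$, so $q$ is a good quotient. As
$x$ runs over $L_\s$, the cone $\s_x$ runs over all cones $\mu\supset\s$.
Therefore $q(L_\s)$ is the closed set $\bigcup_{\mu\supset\s}O(\mu)$, whose
inverse image is as stated.
\end{proof}

\subsection{The core of a cone}
The \emph{non-simplicial index} of $\mu\in\Sigma$ is
\[
\ns(\mu)=|\mu(1)|-\dim\mu=\dim\Rel(\mu(1)).
\]
It vanishes exactly when $\mu$ is simplicial. Let $\ns(\Sigma)$ be the largest
index of a cone of $\Sigma$. When this is positive, the cones which are
minimal among those of index $\ns(\Sigma)$ are called the \emph{minimal
non-simplicial cones} \cite{EM}.

\begin{lemma}\label{lem.core}
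Every $\mu\in\Sigma$ has a face $\core(\mu)$ with the following property. For
each $I\subset\mu(1)$ we have $\dim\Rel(I)\le\ns(\mu)$, with equality if and
only if $I\supset\core(\mu)(1)$.
\end{lemma}
\begin{proof}
Let $J$ be the union of the supports of the elements of $\Rel(\mu(1))$. Then
$\Rel(I)\subset\Rel(\mu(1))$, with equality if and only if $I\supset J$. Send
$\bar v_i$ to $0$ for $i\in J$ and to $1$ for $i\in\mu(1)\sm J$. This
assignment respects every relation, so it extends to a linear form on $N_\RR$.
The form is non-negative on $\mu$, and the face it cuts out has $J$ as its set
of rays.
\end{proof}

\section{Blowups and stacky star subdivisions}
Call a non-empty set $S\subset\Sigma$ of cones of dimension at least two
\emph{sparse} if no cone of $\Sigma$ contains two members of $S$. Given such a
set, call a cone of $\Sigma$ \emph{old} if it contains no member of $S$. For
$\s\in S$ put $v_\s=\sum_{i\in\s(1)}v_i$, and let $\rho_\s$ be the ray through
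$\bar v_\s$.

\begin{definition}\label{def.star}
The fan $\Sigma_S$ consists of the old cones and of the \emph{new} cones
$\tau+\rho_\s$, where $\s\in S$ and $\tau\in\Sigma$ satisfy two conditions:

(a) $\tau$ and $\s$ lie in a common cone of $\Sigma$;

(b) $\tau$ is old.

\noindent
The \emph{stacky star subdivision} $\bS_S$ is this fan together with the
elements $v_1,\dots,v_n$ and $(v_\s)_{\s\in S}$ of $N$.
\end{definition}

Since $\bar v_\s$ is in the relative interior of $\s$, it lies in a cone
$\tau\in\Sigma$ if and only if $\s\subset\tau$. So for $S=\{\s\}$ we recover
the usual star subdivision, which is a fan refining $\Sigma$ and having the
same support \cite[\S11.1]{CLS}. That operation alters only the cones
containing $\s$. Hence in general $\bS_S$ is the result of subdividing the
members of $S$ one at a time, in any order.

Let $\tau+\rho_\s$ be new and let $\mu$ be a cone as in (a). The linear span
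of $\tau$ meets $\mu$ in $\tau$, so it does not contain $\bar v_\s$. Therefore
the rays of $\tau+\rho_\s$ are $\rho_\s$ and the rays of $\tau$, and
\begin{equation}\label{eq.new}
\ns(\tau+\rho_\s)=\ns(\tau).
\end{equation}

For a single cone the next result is \cite[Theorem 4.7]{EM}.

\begin{theorem}\label{thm.star}
Let $S$ be sparse and let $L=\bigcup_{\s\in S}L_\s$. Then
\[
[\cR(X,L)/G]\simeq\cX(\bS_S).
\]
The projection to $\cX(\bS)$ induces on good moduli spaces the toric morphism
$X(\Sigma_S)\to X(\Sigma)$ of the subdivision.
\end{theorem}

\subsection{An example}
Let $\Sigma$ consist of the faces of the cone $\s$ over a square, with
generators which span $N=\ZZ^3$ and satisfy $v_1+v_3=v_2+v_4$. Here $X=\A^4$
and $L_\s$ is the origin. A set of rays lies in no proper face exactly when it
contains a diagonal of the square, so
$\tilde L_\s=\{x_1=x_3=0\}\cup\{x_2=x_4=0\}$. The pairs $(t,z)$ with
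$z\notin\tilde L_\s$ form the variety
$\A^1\times(\A^2\sm0)\times(\A^2\sm0)$. This is the Cox space of the fan
obtained by cutting the square into four triangles.

\subsection{Proof of Theorem \ref{thm.star}}
For $t\in\A^S$ and $z\in\A^n$ define $p(t,z)=t*z\in\A^n$ by
\[
(t*z)_i=z_i\prod_{\s\in S,\ i\in\s(1)}t_\s.
\]
Then
\begin{equation}\label{eq.zeros}
I(t*z)=I(z)\cup\bigcup_{t_\s=0}\s(1).
\end{equation}
In particular $t*z\in X$ implies $z\in X$. Consider the open subsets
\begin{align*}
W&=\{(t,z)\mid t*z\in X,\ z\notin L\},\\
W'&=\{(t,z)\mid t*z\in X,\ z\notin\tilde L\}
\end{align*}
of $\A^S\times X$. Let $H=(\CC^*)^S$ act on them by $h(t,z)=(ht,h^{-1}*z)$,
and let $G$ act on $z$ alone.

\smallskip
\emph{Step I: $p$ lifts to a $G$-equivariant $H$-torsor $W\to\Bl_LX$.}

If $S=\{\s\}$, the lift is $(t,z)\mapsto(t*z,[z_i]_{i\in\s(1)})$. It is a
torsor because the slice $z_i=1$ maps isomorphically onto the $i$-th standard
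chart of the blowup. In general the $L_\s$ are disjoint, since $S$ is sparse,
so the open sets $X\sm\bigcup_{\s'\ne\s}L_{\s'}$ cover $X$. Over such an open
set the coordinates $t_{\s'}$ with $\s'\ne\s$ are invertible. Scaling them to
$1$ reduces us to the case $S=\{\s\}$. The local lifts glue and commute with
$G$, because a lift of $p$ is determined on the dense open set
$p^{-1}(X\sm L)$.

\smallskip
\emph{Step II: The inverse image of $\cR(X,L)$ in $W$ is $W'$.}

If some $t_\s$ vanishes then $t*z\in L$, and otherwise $I(t*z)=I(z)$. Whether
a point $x$ lies in $L$, or in $\tilde L$, depends only on $I(x)$ by Lemma
\ref{lem.cox}(ii). So the inverse image of $\tilde L\sm L$ in $W$ is
$W\cap(H\times\tilde L)$. Its closure in $W$ is
$W\cap(\A^S\times\tilde L)=W\sm W'$. The map $W\to\Bl_LX$ is open, so this
closure is the inverse image of the strict transform of $\tilde L$.

\smallskip
\emph{Step III: $W'$ is the Cox space of $\Sigma_S$.}

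Let $z\in X$. By \eqref{eq.zeros}, the condition $t*z\in X$ says that $\s_z$
and all $\s$ with $t_\s=0$ lie in a common cone. There can then be at most one
such $\s$. By Lemma \ref{lem.cox}(ii), the condition $z\notin\tilde L$ says
that $\s_z$ is old. These are conditions (a) and (b) of Definition
\ref{def.star} for $\tau=\s_z$. Both pass from $\tau$ to its faces, so they
hold for $\s_z$ if and only if they hold for some $\tau$ with
$I(z)\subset\tau(1)$. Thus $(t,z)\in W'$ if and only if the rays indexing its
vanishing coordinates lie in one cone of $\Sigma_S$.

\smallskip
\emph{Step IV: The group of $\bS_S$ is $H\times G$.}

Lift $v_\s$ to $\sum_{i\in\s(1)}b_i$. With this choice the group of $\bS_S$ is
\[
\{(h,g)\in H\times(\CC^*)^{n+r}\mid h*g\in G\},
\]
where $*$ affects the first $n$ coordinates of $g$. The map
$(h,g)\mapsto(h,h^{-1}*g)$ is an isomorphism from $H\times G$ to this group,
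and it matches the two actions on $W'$. Combining the four steps gives
\[
\cX(\bS_S)\simeq[W'/(H\times G)]\simeq[\cR(X,L)/G].
\]
Finally, $q\circ p\colon W'\to X(\Sigma)$ is the toric morphism given by
$e_i\mapsto\bar v_i$ and $e_\s\mapsto\bar v_\s$. It is therefore the quotient
map $W'\to X(\Sigma_S)$ followed by the morphism of the subdivision. \qed

\begin{remark}
The theorem in \cite{EM} also allows $\s$ to be a ray $\rho_i$, a case not
needed below. The subdivision then leaves the rays, the $v_j$ and $G$
unchanged. Steps I and II still apply. On the slice $z_i=1$ they show that
$\cR(X,L_\s)$ consists of the $x\in X$ which lie outside $\tilde L_\s$ once
$x_i$ is replaced by $1$. By the argument of Step III, with $x_i$ in the role
of $t$, this is the Cox space of the subdivided fan. So the theorem holds for
rays as well.
\end{remark}

\section{Partial desingularization and Kirwan's procedure}
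We first recall the procedure with which the toric one is to be compared.

\begin{theorem}[{\cite{Kir}, \cite[Theorem 2.4]{Rei},
\cite[Chapter 8, \S4]{MFK}}]\label{thm.kirwan}
Let a reductive group act on a smooth projective variety $Y_0$ with an ample
linearization, and assume $Y_0^s\ne\emptyset$. Kirwan's procedure produces a
finite sequence of linearized smooth projective varieties $Y_k$ with
\[
Y_{k+1}^{ss}=\cR(Y_k^{ss},Z_k).
\]
Here $Z_k\subset Y_k^{ss}$ is the set of points fixed by a reductive subgroup
of the largest dimension that occurs. The procedure stops when this dimension
is zero.
\end{theorem}

We can now prove the theorem of Edidin and More.

\begin{theorem}[{\cite[Theorem 5.2]{EM}}]\label{thm.main}
Let $\bS=(N,\Sigma,\beta)$ be a stacky fan. There is a finite sequence of
stacky fans $\bS=\bS_0,\bS_1,\dots,\bS_l=\bS'$, with $\bS'=(N,\Sigma',\beta')$
simplicial, which has the following properties.

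(i) $\bS_{k+1}$ is obtained from $\bS_k$ by stacky star subdivision of all its
minimal non-simplicial cones.

(ii) $\cX(\bS_{k+1})$ is isomorphic to the Reichstein transform of
$\cX(\bS_k)$ relative to the locus of points with maximal dimensional
stabilizer.

(iii) The morphism $\cX(\bS')\to\cX(\bS)$ is birational and induces a proper
birational morphism $X(\Sigma')\to X(\Sigma)$. The stack $\cX(\bS')$ is
Deligne-Mumford.

(iv) If $X(\Sigma)$ is projective, the transforms in (ii) are those of
Kirwan's procedure for a linearized action of $G$ on a weighted projective
space $Y_0$. That is, $\cX(\bS_k)\simeq[Y_k^{ss}/G]$ for all $k$, compatibly
with the projections. One may take $Y_0=\Pro(1,\dots,1)=\Pro^n$.
\end{theorem}

\begin{proof}
We prove (i)--(iii) by induction on $\nu=\ns(\Sigma)$. If $\nu=0$ then
$\Sigma$ is simplicial and all stabilizers are finite by Lemma
\ref{lem.cox}(i), so we take $\bS'=\bS$.

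Suppose $\nu>0$, and let $S$ be the set of minimal non-simplicial cones. By
Lemma \ref{lem.core}, a cone of index $\nu$ contains exactly one member of
$S$, namely its core, and a cone of smaller index contains none. Hence $S$ is
sparse and the old cones are those of index less than $\nu$. By
\eqref{eq.new}, $\ns(\Sigma_S)<\nu$.

For $x\in X$, Lemma \ref{lem.cox}(i) and Lemma \ref{lem.core} give
\[
\dim G_x=\dim\Rel(I(x))\le\ns(\s_x)\le\nu.
\]
Equality holds throughout if and only if $\s_x$ has index $\nu$ and $I(x)$
contains the rays of its core. By the previous paragraph, this means that
$I(x)\supset\s(1)$ for some $\s\in S$. So the locus of maximal dimensional
stabilizer is $L=\bigcup_{\s\in S}L_\s$.

By Theorem \ref{thm.star}, the Reichstein transform relative to this locus is
$\cX(\bS_S)$. Its projection to $\cX(\bS)$ is an isomorphism over the dense
open substack $[(\CC^*)^n/G]$, because $\tilde L$ misses the torus. The
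induced morphism $X(\Sigma_S)\to X(\Sigma)$ comes from a subdivision, so it is
proper and birational \cite[Theorem 3.4.11]{CLS}. Setting $\bS_1=\bS_S$
completes the induction.

Now let $X(\Sigma)$ be projective. Then $\Sigma$ is the normal fan of a full
dimensional lattice polytope $P\subset M_\RR$ \cite[\S6.2]{CLS}. Choose
integers $a_i$ so that $\ell_i(m)=\langle m,v_i\rangle+a_i$ has minimum $0$ on
$P$. As $m$ runs over the rational points of $P$, the sets
$\{i\mid\ell_i(m)=0\}$ run over the sets $\mu(1)$ with $\mu\in\Sigma$. Fix an
integer $e>\max_P\sum_i\ell_i$, and let $\chi$ be the character by which $G$
scales the Laurent monomial $x^a$.

Let $G$ act on $\Pro^n=\Proj\CC[x_0,\dots,x_n]$, fixing $x_0$. Linearize
$\mathcal O(e)$ so that the invariant sections of its $j$-th power are the
forms of degree $je$ which $G$ scales by $\chi^j$. By \eqref{eq.inv}, for
$j\geq1$ these are spanned by the monomials
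\begin{equation}\label{eq.monomials}
x_0^{\,j(e-\sum_i\ell_i(m))}\prod_{i=1}^nx_i^{\,j\ell_i(m)},
\qquad m\in P\cap\tfrac1jM.
\end{equation}
The exponent of $x_0$ is always positive. Hence the non-vanishing loci of
these monomials are exactly the sets $U_\mu\subset\A^n=\{x_0\ne0\}$, and
$(\Pro^n)^{ss}=X$. The open set $(\CC^*)^n=q^{-1}(O(0))$ is saturated and its
points have finite stabilizers. Their orbits are therefore closed in $X$, so
these points are stable and Theorem \ref{thm.kirwan} applies.

Since $G$ is diagonalizable, all its closed subgroups are reductive. Thus
$Z_k$ is the locus of maximal dimensional stabilizer in $Y_k^{ss}$. The
sequences $[Y_k^{ss}/G]$ and $\cX(\bS_k)$ start from the same stack and, by
(ii), are continued by the same rule. This proves (iv).
\end{proof}

\begin{remark}
Edidin and More take their weighted projective space from
\cite[Proposition 12.2]{Dol}. The last paragraph of the proof depends only on
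the quotient stack of the semi-stable locus, so one may equally use a weighted
model. Explicitly, let $d>0$. Since $\Sigma$ is complete there is a relation
$\sum w_i\bar v_i=0$ with positive integers $w_i$. After rescaling, the $w_i$
are the weights of a subgroup $\Lambda\simeq\CC^*$ of $G$. The character
$\chi$ defines a $G/\Lambda$-linearized line bundle of degree $\sum w_ia_i>0$
on the weighted projective stack $[(\A^n\sm0)/\Lambda]$. The invariant
sections of its powers are spanned by the monomials \eqref{eq.monomials} with
$x_0=1$. So the semi-stable locus is $[X/\Lambda]$, and its quotient by
$G/\Lambda$ is again $\cX(\bS)$. The advantage of $\Pro^n$ is that it is a
smooth variety, as Theorem \ref{thm.kirwan} requires.
\end{remark}

Finally, all the centers can be read off from the original fan. Call a cone a
\emph{pyramid} if one of its rays lies outside the span of the others.
Equivalently, the cone differs from its core.

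\begin{corollary}
The cones subdivided in Theorem \ref{thm.main} are exactly the non-zero cones
of $\Sigma$ which are not pyramids, taken in order of decreasing
non-simplicial index. The number $l$ of Reichstein transforms is the number of
distinct indices of these cones.
\end{corollary}
\begin{proof}
Let $C_k$ be the set of non-zero cones of $\Sigma_k$ which equal their cores,
and for $k<l$ let $S_k$ be the set of minimal non-simplicial cones of
$\Sigma_k$. By Lemma \ref{lem.core}, $S_k$ consists of the members of $C_k$ of
largest index. A cone containing $\s\in S_k$ has core $\s$, so every member of
$C_k\sm S_k$ is old. Every new cone is a pyramid. Hence $C_{k+1}=C_k\sm S_k$.
Since $\Sigma_l$ is simplicial, $C_l$ is empty.
\end{proof}

\begin{example}
Let $\Sigma$ consist of the faces of the cone over a three-dimensional cube.
Its non-zero cones which are not pyramids are the whole cone, of index $4$,
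and the six facets, each of index $1$. For any choice of $\beta$ the procedure
therefore consists of two Reichstein transforms and adds seven rays.
\end{example}

\begin{thebibliography}{MFK}

\bibitem[AQ]{AQ}
Dan Abramovich and Ming Hao Quek, \emph{Logarithmic resolution via
multi-weighted blow-ups}, \'Epijournal G\'eom. Alg\'ebrique \textbf{8} (2024),
Article 15.

\bibitem[Alp]{Alp}
Jarod Alper, \emph{Good moduli spaces for Artin stacks}, Ann. Inst. Fourier
\textbf{63} (2013), 2349--2402.

\bibitem[BCS]{BCS}
Lev A. Borisov, Linda Chen, and Gregory G. Smith, \emph{The orbifold Chow ring
of toric Deligne-Mumford stacks}, J. Amer. Math. Soc. \textbf{18} (2005),
193--215.

\bibitem[CLS]{CLS}
David Cox, John Little, and Hal Schenck, \emph{Toric varieties}, Graduate
Studies in Mathematics, vol. 124, American Mathematical Society, 2011.

\bibitem[Dol]{Dol}
Igor Dolgachev, \emph{Lectures on invariant theory}, London Math. Soc. Lecture
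Note Series, vol. 296, Cambridge University Press, 2003.

\bibitem[EM]{EM}
Dan Edidin and Yogesh More, \emph{Partial desingularizations of good moduli
spaces of Artin toric stacks}, Michigan Math. J. \textbf{61} (2012), 451--474;
arXiv:1012.1301.

\bibitem[ER]{ER}
Dan Edidin and David Rydh, \emph{Canonical reduction of stabilizers for Artin
stacks with good moduli spaces}, Duke Math. J. \textbf{170} (2021), 827--880;
arXiv:1710.03220.

\bibitem[Kir]{Kir}
Frances Kirwan, \emph{Partial desingularisations of quotients of nonsingular
varieties and their Betti numbers}, Ann. of Math. (2) \textbf{122} (1985),
41--85.

\bibitem[MFK]{MFK}
David Mumford, John Fogarty, and Frances Kirwan, \emph{Geometric invariant
theory}, third ed., Springer-Verlag, 1994.

\bibitem[Oxl]{Oxl}
James Oxley, \emph{Matroid theory}, second ed., Oxford University Press, 2011.

\bibitem[Rei]{Rei}
Zinovy Reichstein, \emph{Stability and equivariant maps}, Invent. Math.
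\textbf{96} (1989), 349--383.

\bibitem[W{\l}o]{Wlo}
Jaros{\l}aw W{\l}odarczyk, \emph{Functorial resolution by torus actions},
arXiv:2203.03090.

\end{thebibliography}
\end{document}
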